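\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cyl}{\mathrm{cyl}}

\begin{document}
\title[A short proof of end-to-end gluing]{A Short Proof of End-to-End Gluing for Metrics of Constant $Q$-Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
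Aiken, Caju, Ratzkin and Silva Santos showed that two nondegenerate, complete, constant $Q$-curvature metrics on punctured spheres can be joined along ends of equal necksize, provided one of these necksizes can be varied, and that the result is again nondegenerate. We give a shorter proof. After each end is stretched to a fixed period, the gluing problem is a $C^1$-small perturbation of a single submersion between fixed Hilbert spaces. The inverse function theorem gives existence, and one integration by parts gives nondegeneracy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Complete conformal metrics of constant positive curvature on a finitely punctured sphere have a long history. For scalar curvature, their ends were described by Caffarelli, Gidas and Spruck \cite{CGS} and by Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. Schoen \cite{Sch} and Mazzeo and Pacard \cite{MP} built examples, Mazzeo, Pollack and Uhlenbeck \cite{MPU} studied the moduli space, and Ratzkin \cite{Ra03} joined two such metrics along a pair of ends. For Branson's $Q$-curvature, the ends are treated in \cite{FK,JX,Ra20}, examples in \cite{ACORS} and the moduli space in \cite{CRS}. The end-to-end gluing theorem is due to Aiken, Caju, Ratzkin and Silva Santos \cite{ACRS}, and it is this theorem that we reprove.

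Throughout, $n\ge5$ and
\[
a=\frac{n-4}{2},\qquad p=\frac{n+4}{n-4},\qquad Q_*=\frac{n(n^2-4)}{8},\qquad c=aQ_* .
\]
In terms of the Schouten tensor $A_g$, the $Q$-curvature of a metric $g$ is
\[
Q(g)=-\Delta_g\operatorname{tr}A_g-2|A_g|^2+\tfrac n2(\operatorname{tr}A_g)^2 ,
\]
and the round metric $\mathring g$ on $\Ss^n$ has $Q=Q_*$. The Paneitz operator $P_g$ is formally self-adjoint with leading term $\Delta_g^2$, and $Q(u^{2/a}g)=a^{-1}u^{-p}P_gu$. If $g=u^{2/a}g_0$ has $Q(g)=Q_*$, its \emph{Jacobi operator} is
\begin{equation}\label{eq:jacobi}
L_g\phi=\frac{d}{ds}\Big|_{s=0}Q(e^{2s\phi}g)=(P_g-pc)\phi=u^{-p}\big(P_{g_0}-pc\,u^{p-1}\big)(u\phi),
\end{equation}
and solutions of $L_g\phi=0$ are called \emph{Jacobi fields}.

Let $\Lambda\subset\Ss^n$ be finite, and let $g$ be a complete metric on $\Ss^n\setminus\Lambda$, conformal to $\mathring g$, with $Q(g)=Q_*$. Near each puncture $g$ is asymptotic to a periodic Delaunay metric, and so has a \emph{necksize} there. One calls $g$ \emph{unmarked nondegenerate} if no nonzero Jacobi field is $O(\operatorname{dist}_{\mathring g}(\cdot,\Lambda)^\nu)$ for any $\nu>1$. By interior estimates, this is the same as the injectivity on weighted H\"older spaces required in \cite{ACRS}.

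\begin{theorem}[{\cite[Theorem 1.2]{ACRS}}]\label{thm:main}
For $i=1,2$ let $g_i$ be a complete metric on $M_i=\Ss^n\setminus\{q_0^i,\dots,q^i_{k_i}\}$, $k_i\ge2$, conformal to $\mathring g$ and with $Q(g_i)=Q_*$. Suppose that
\begin{enumerate}
\item[(i)] $g_1$ and $g_2$ are unmarked nondegenerate;
\item[(ii)] they have the same necksize $\varepsilon_*$ at $q_0^1$ and $q_0^2$;
\item[(iii)] $g_1$ lies in a one-parameter family of such metrics along which the necksize at $q_0^1$ changes to first order.
\end{enumerate}
Then there are $r_0,C>0$ and $\delta>1$ with the following property. For $0<r<r_0$, the manifold $M$ obtained by joining $M_1$ and $M_2$ along the annuli $\B_r(q_0^i)\setminus\B_{r/2}(q_0^i)$ carries a complete metric $g$ with $Q(g)=Q_*$, conformal to $\Ss^n$ minus $k_1+k_2$ points, such that
\begin{equation}\label{eq:close}
\|g-g_i\|_{C^4(M_i\setminus\B_{r/2}(q_0^i),\,g_i)}\le Cr^\delta,\qquad i=1,2.
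\end{equation}
Moreover, $g$ is unmarked nondegenerate.
\end{theorem}

\begin{remark}
As in \cite{ACRS}, the summands are positioned by M\"obius transformations so that their Delaunay asymptotes agree on the overlap; see Section \ref{sec:join}. Hypothesis (iii) is used, there and here, through the Jacobi field tangent to the family; see \eqref{eq:Phi}. No necksize needs to be small, and the ends that are not glued may be cylindrical. We do not discuss the topological application given in \cite{ACRS}.
\end{remark}

The proof in \cite{ACRS} follows \cite{Ra03}. It patches together a right inverse for the Jacobi operator of the glued manifold, bounded uniformly in the length of the neck, and runs a contraction. It then proves nondegeneracy by a separate blow-up argument in five cases, using a symplectic form. We need neither the patched inverse nor the blow-up argument, for the following reasons.
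\begin{itemize}
\item We stretch each end so that its period does not depend on the necksize, and we apply M\"obius deformations only to the way the end is attached. Two ends then fit together exactly as soon as \emph{one} scalar equation holds. Hypothesis (iii) says that this equation is transversal.
\item We write the equation on $M$ as a pair of equations on $M_1$ and $M_2$. The function spaces do not depend on $r$, and the coupling between the equations is $O(r^\delta)$ in $C^1$.
\item The inverse function theorem produces a solution at which the derivative is onto. By Green's formula, such a solution is nondegenerate.
\end{itemize}

Several of the devices are borrowed. Splitting a gluing equation into coupled equations on the pieces is familiar from gauge theory and holomorphic curves; see Donaldson and Kronheimer \cite[\S7.2]{DK} and Hutchings and Taubes \cite[\S5]{HT}. Cutting off at the far end of the neck occurs in the linear argument of \cite{Ra03}, which is credited there to Pacard. Deforming the ends by finitely many geometric parameters, and the duality argument of Lemma \ref{lem:summand}, go back to \cite{MPU} and to Kusner, Mazzeo and Pollack \cite{KMP}. Fixing the period is the Poincar\'e--Lindstedt device; Li and Zhang \cite{LZ} handle the same drift of the period by a loss of weight. The Delaunay Jacobi operator was analysed in \cite{Ra20,CRS}. We prove what we need about it directly, by a weighted $L^2$ form of a comparison with positive Jacobi fields that K\"onig also uses \cite[Theorem 1.2]{Ko}.

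Section \ref{sec:prelim} collects the background, including the results we quote: the classification of Delaunay solutions, Lyapunov's center theorem, and the asymptotics at a puncture. Section \ref{sec:approx} sets up the approximate solution, and Section \ref{sec:linear} contains the linear analysis, all of which is independent of $r$. We prove existence in Section \ref{sec:nonlinear} and nondegeneracy in Section \ref{sec:nondeg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Delaunay metrics}
We identify $\R\times\Ss^{n-1}$ with $\R^n\setminus\{0\}\subset\Ss^n$ by $x=e^{-t}\theta$, and write $g_\cyl=dt^2+d\theta^2$. On spherical harmonics of degree $l$, the Paneitz operator $P_\cyl$ acts as
\[
P_l=\big(-\partial_t^2+(a+l)^2\big)\big(-\partial_t^2+(a+l+2)^2\big).
\]
This operator has the even, positive fundamental solution
\[
G_l=e_{a+l}*e_{a+l+2},\qquad e_s(t)=\frac{e^{-s|t|}}{2s}.
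\]
The metric $v(t)^{2/a}g_\cyl$ has $Q=Q_*$ exactly when $P_0v=cv^p$. Frank and K\"onig \cite{FK} proved that every positive solution on $\R$ is a translate either of $(\cosh t)^{-a}$ or of an even periodic solution $v_\varepsilon$ with $\min v_\varepsilon=v_\varepsilon(0)=\varepsilon\in(0,\bar\varepsilon]$. Only $v_{\bar\varepsilon}$ is constant. The periodic solutions are the \emph{Delaunay solutions}, and $\varepsilon$ is the necksize.

Fix $v=v_\varepsilon$, and set
\[
V=pc\,v^{p-1},\qquad \cL=P_\cyl-V,\qquad \cL_l=P_l-V .
\]
Each conformal Killing field $Z$ gives a solution $J_Z=Zv+\frac an(\operatorname{div}_\cyl Z)\,v$ of $\cL J=0$. Rotations give $0$, and dilations give multiples of $v'$. Translations and special conformal fields give, respectively, $\psi_+\langle x_0,\theta\rangle$ and $\psi_-\langle x_0,\theta\rangle$ with $x_0\in\R^n$, where
\[
\psi_\pm=e^{\pm t}(av\pm v').
\]
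Since $v=G_0*(cv^p)$ and $(a\pm\partial_t)e_a$ is nonnegative and nonzero, the periodic functions $av\pm v'$ are positive. Thus
\begin{equation}\label{eq:psi}
\psi_\pm\asymp e^{\pm t},\qquad \psi_\pm=G_1*(V\psi_\pm).
\end{equation}
The last identity holds because the difference of its two sides lies in $\ker P_1$ and is $O(e^{|t|})$, while $a+1>1$.

\begin{lemma}\label{lem:floquet}
For $l=0,1$, the real parts of the four Floquet exponents of $\cL_l$ are $\pm l$ and $\pm\alpha_l$, where $\alpha_l\ge n/2>2$.
\end{lemma}

\begin{proof}
With $s=a+l$, the equation $\cL_ly_1=0$ is equivalent to the system
\[
y_1'=(s+2)y_1+y_2,\quad y_2'=sy_2+y_3,\quad y_3'=-sy_3+y_4,\quad y_4'=-(s+2)y_4+Vy_1 .
\]
A solution with positive initial data stays positive, so $y_1(t)\ge e^{(s+2)t}y_1(0)$ for $t\ge0$. Hence some exponent has real part $\alpha_l\ge s+2\ge n/2$. Since $V$ is even, the exponents are symmetric about $0$. For $l=1$ the other two come from $\psi_\pm$. For $l=0$ there is a nonzero bounded solution. It is $v'$ if $v$ is nonconstant, and it is some $\cos\omega t$ if $v$ is constant, since then $V=pP_0(1)>P_0(1)$. So a third real part is $0$, and by symmetry so is the fourth.
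\end{proof}

\subsection{Deformations of Delaunay metrics}
We parametrize the nearby Delaunay solutions by $b$, where $b\in\R$ if $v$ is nonconstant and $b\in\R^2$ if $v$ is constant.

\begin{lemma}\label{lem:family}
For $b$ near $0$ there is a smooth family of Delaunay solutions $v_b$, with $v_0=v$ and with periods $T_b>0$ depending smoothly on $b$, such that $v'$ and the derivatives $\partial_bv_b|_{b=0}$ span a two-dimensional space.
\end{lemma}

\begin{proof}
The equation $P_0v=cv^p$ is an analytic Hamiltonian system with two degrees of freedom. If $v$ is nonconstant, Lemma \ref{lem:floquet} shows that the return map of its orbit within its energy level is hyperbolic. The implicit function theorem continues the orbit, with the change in energy as the parameter $b$. The field $\partial_bv_b$ changes the energy, so it is independent of $v'$.

If $v$ is constant, the eigenvalues at this equilibrium are $\pm i\omega$ and $\pm\alpha_0$. Lyapunov's center theorem, in its analytic form \cite[\S\S16--17]{SM}, gives an analytic disc through the equilibrium, tangent to the eigenspace of $\pm i\omega$ and filled by periodic orbits, whose period is an analytic function on the disc. Let $b$ be the initial point in this disc.
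\end{proof}

(From now on $v_b$ denotes this family, and not the solution of necksize $b$.) Let $\cJ$ be the span of the $J_Z$ and of $\partial_bv_b|_{b=0}$. It has dimension $2n+2$. Its radial elements have the form $f_1+tf_2$ with $f_1,f_2$ periodic, so none of them tends to $0$ unless it vanishes. In particular, no nonzero element of $\cJ$ is $o(e^{-t})$ as $t\to\infty$.

We now fix the period. Put $\lambda_b=T_b/T_0$ and $\sigma_b(t,\theta)=(\lambda_bt,\theta)$, and define
\begin{equation}\label{eq:hb}
h_b=\sigma_b^*\big(v_b^{2/a}g_\cyl\big)=v_b(\lambda_bt)^{2/a}\big(\lambda_b^2dt^2+d\theta^2\big).
\end{equation}
These metrics have $Q=Q_*$ and are all $T_0$-periodic in $t$. They therefore depend smoothly on $b$ in the uniform $C^k$ norms on the whole cylinder.

\subsection{Asymptotics}
Let $q$ be a puncture of $g_i$. We use the following asymptotics theorem of Jin and Xiong \cite[Theorem 1.1]{JX} and Ratzkin \cite[Theorem 1]{Ra20}, which is also the starting point of \cite{ACRS}. \emph{There are a M\"obius map $\kappa$ with $\kappa(0)=q$, a Delaunay solution $v=v_\varepsilon$ and a number $\beta>1$ such that, as $t\to\infty$,}
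\begin{equation}\label{eq:asymp}
\kappa^*g_i=e^{2w^\circ}v^{2/a}g_\cyl,\qquad \nabla^kw^\circ=O(e^{-\beta t})\quad\text{for all }k\ge0.
\end{equation}
Here we have absorbed the term $\psi_-\langle x_0,\theta\rangle$ of Ratzkin's expansion into $\kappa$, and the derivative bounds follow from interior estimates. The cited theorems assume that the Euclidean conformal factor $u$ is superharmonic. This holds for our globally defined metrics. Indeed, by \cite[Lemma 2.1]{JX} the equation $\Delta^2u=cu^p$ holds across the punctures, so if $\infty$ is a regular point then $u$ is a positive multiple of $|x|^{4-n}*u^p$.

Translating $t$ by multiples of the period, we may assume that the sets $\kappa(\{t\ge-1\})$ belonging to different punctures have disjoint closures. We identify the \emph{end} at $q_j^i$ with $\{t\ge0\}$ through its chart $\kappa_j^i$. We also fix $\delta\in(1,2)$ smaller than all the rates $\beta$.

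Differentiating the family in hypothesis (iii), together with its asymptotic expansions, gives a Jacobi field $\Phi$ of $g_1$ such that
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi=O(e^t)\ \text{on every end},\qquad av\Phi=J_*+o(1)\ \text{on the end at }q_0^1,\\
\text{where $J_*\in\cJ$ is not of the form $J_Z$.}
\end{gathered}
\end{equation}
This is the sense in which (iii) is understood in \cite{ACRS} (see the proof of Lemma 4.5 there, and compare \cite{JP}), and it is all that we use. Since necksizes cannot exceed $\bar\varepsilon$, (iii) also forces $\varepsilon_*<\bar\varepsilon$. So the parameter $b$ at $q_0^1$ and $q_0^2$ is a scalar.

\section{The Approximate Solution}\label{sec:approx}

\subsection{Adapted families}
Let $N$ be a manifold that is the union of a compact set and finitely many ends $\{t\ge0\}\times\Ss^{n-1}$.

\begin{definition}
An \emph{adapted family} on $N$ consists of metrics $\gamma_\xi$ and conformal diffeomorphisms $\Psi_\xi$ from $(N,\gamma_\xi)$ onto finitely punctured round spheres, depending smoothly on a finite-dimensional parameter $\xi$, such that on each end
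\[
\gamma_\xi=h_b,\qquad \Psi_\xi=\mu\circ\sigma_b .
\]
Here $b$ and the M\"obius map $\mu$ are smooth functions of $\xi$, which depend on the end.
\end{definition}

Extend $t$ smoothly to $N$, and let $H^s_\nu=e^{\nu t}H^s(N)$, where the Sobolev norms are taken in a metric equal to $g_\cyl$ on the ends. Put
\[
X=H^{n+4}_{-\delta},\qquad Y=H^n_{-\delta},\qquad F(\xi,w)=Q(e^{2w}\gamma_\xi)-Q_* .
\]
Functions in $X$ are bounded in $C^5$. The expression $F$ is a smooth function of $\xi$, of the point, and of the $4$-jet of $w$. On the ends it is periodic in $t$, with period independent of $\xi$, and it vanishes when $w=0$. Since $H^n$ is an algebra on which smooth functions act, $F$ is a smooth map of $(\xi,w)$, $w\in X$, into $Y$. (Without the stretching in \eqref{eq:hb}, differentiating in $b$ would produce coefficients growing like $t$.) If $F(\xi,w)=0$, then $e^{2w}\gamma_\xi$ is complete, has $Q=Q_*$, is conformal to a punctured sphere, and is smooth by elliptic regularity.

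Each summand $M_i$ carries an adapted family. Let $\xi_i=(b_j,\mu_j)_{j=0}^{k_i}$, where $b_j$ is near $0$ and $\mu_j$ is any M\"obius map near $\kappa_j^i$. We use local coordinates in which $\xi_i=0$ corresponds to $(0,\kappa_j^i)_j$. Let $\Psi_{\xi_i}$ be $\mu_j\circ\sigma_{b_j}$ on the $j$th end and the identity outside the sets $\{t\ge-1\}$, and interpolate with a cutoff on the compact collars in between. Then $\Psi_0$ is the identity, and for small $\xi_i$ the map $\Psi_{\xi_i}$ is a diffeomorphism onto $\Ss^n\setminus\{\mu_j(0)\}_j$. On the $j$th end $h_{b_j}$ is conformal to $\Psi_{\xi_i}^*\mathring g$, and extending the conformal factor with a cutoff defines $\gamma_{\xi_i}$. We write $X_i,Y_i,F_i$ for the resulting spaces and map. By \eqref{eq:asymp},
\[
g_i=e^{2w_i^\circ}\gamma_0,\qquad w_i^\circ\in X_i,\qquad F_i(0,w_i^\circ)=0 .
\]
At $q_0^1$ we use a family $v_b(t)$ given by Lemma \ref{lem:family} for the solution of necksize $\varepsilon_*$. At $q_0^2$ we use the reflected family $v_b(-t)$, which is allowed because $v_0$ is even.

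\subsection{Joining the families}\label{sec:join}
Let $T=T_0$ be the period for the necksize $\varepsilon_*$, and let $t_i$ be the coordinate on the end at $q_0^i$. For a large integer $m$, remove $\{t_i\ge mT\}$ from $M_i$, and identify $(t_1,\theta)$ with $(t_2,\theta)$ when
\[
t_1+t_2=mT,\qquad 0<t_i<mT .
\]
We call the resulting manifold $M$, and the identified region the \emph{neck}.

Given $r$, we choose $m$ with $|mT+2\log r|\le T$. Then $r\asymp e^{-mT/2}$, and the annuli $\B_r(q_0^i)\setminus\B_{r/2}(q_0^i)$ lie within bounded distance of the middle of the neck. They correspond exactly if we move the summands by M\"obius maps so that the spheres $\{t_i=\mathrm{const}\}$ are centered at $q_0^i$, and then dilate one summand by a bounded factor. This changes neither $(M_i,g_i)$ up to isometry nor anything below. The charts may also be composed with any rotation of $\Ss^{n-1}$.

Now restrict $\xi=(\xi_1,\xi_2)$ to the hyperplane
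\[
\Xi=\{\xi:\ b_0^1=b_0^2\},
\]
where $b_0^i$ is the parameter at $q_0^i$, and call the common value $b$. Since
\[
v_b(-\lambda_bt_2)=v_b(\lambda_bt_1-mT_b)=v_b(\lambda_bt_1),
\]
the metrics $\gamma_{\xi_1}$ and $\gamma_{\xi_2}$ agree on the neck. They define a metric $\gamma_\xi$ on $M$.

The map $I(t,\theta)=(mT_b-t,\theta)$ is an inversion, so $\iota=\mu_0^1\circ I\circ(\mu_0^2)^{-1}$ is a M\"obius map, and $\Psi_{\xi_1}=\iota\circ\Psi_{\xi_2}$ on the neck. These two maps take the two sides of the middle sphere of the neck onto complementary round balls, with $k_1$ and $k_2$ points removed. Together they form a map $\Psi_\xi$ that makes $\gamma_\xi$ an adapted family on $M$, with $k_1+k_2$ ends. We write $F$ for its curvature map.

Finally, fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le1$ and $\chi(t)=1$ for $t\ge2$. On the neck let $\chi_1=\chi(t_2)$ and $\chi_2=\chi(t_1)$, and extend both to $M$ as locally constant functions. Thus $\chi_i$ cuts off a function on $M_i$ only at the \emph{far} end of the neck. The approximate solution is $e^{2(\chi_1w_1^\circ+\chi_2w_2^\circ)}\gamma_0$, and we look for a solution of the form $e^{2(\chi_1w_1+\chi_2w_2)}\gamma_\xi$ with $w_i\in X_i$ and $\xi\in\Xi$.

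\section{Linear Analysis}\label{sec:linear}

\subsection{The Jacobi operator on the cylinder}

\begin{lemma}\label{lem:cyl}
For $\nu=\pm\delta$, the map $\cL:e^{\nu t}H^4\to e^{\nu t}L^2$ is an isomorphism. The map $\cL:\cosh(\delta t)H^4\to\cosh(\delta t)L^2$ is onto, and its kernel has dimension $2n+2$.
\end{lemma}

\begin{proof}
We expand in spherical harmonics. Let $l\le1$. By Lemma \ref{lem:floquet}, no Floquet exponent has real part $\pm\delta$, so variation of constants inverts $\cL_l$ on $e^{\nu t}L^2(\R)$. The same lemma shows that the kernel of $\cL_l$ in $\cosh(\delta t)L^2(\R)$ is two-dimensional.

Let $l\ge2$. Since $e_{s+l-1}\le\frac{s}{s+1}e^{-|t|}e_s$, we have
\begin{equation}\label{eq:kernel}
G_l\le\vartheta\, e^{-|t|}G_1,\qquad \vartheta=\frac{(a+1)(a+3)}{(a+2)(a+4)}<1 .
\end{equation}
Put $Kf=G_1*(Vf)$, so that $K\psi_\pm=\psi_\pm$ by \eqref{eq:psi}. The Cauchy--Schwarz inequality gives $(Kf)^2\le\psi_+K(f^2/\psi_+)$. As $G_1$ is even,
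\[
\int(Kf)^2\,\frac{V\psi_-}{\psi_+}\,dt\le\int V\psi_-\,K(f^2/\psi_+)\,dt=\int f^2\,\frac{V\psi_-}{\psi_+}\,dt .
\]
Since $V\psi_-/\psi_+\asymp e^{-2t}$, this says that $K$ has norm at most $1$ in an equivalent norm on $e^tL^2$. Because $0<\delta-1<1$, \eqref{eq:kernel} gives
\[
e^{-(\delta-1)t}\,|G_l*(Vf)|\le\vartheta\, K\big(e^{-(\delta-1)t}|f|\big).
\]
Hence $f\mapsto G_l*(Vf)$ has norm at most $\vartheta$ in an equivalent norm on $e^{\delta t}L^2$ that does not depend on $l$. By reflection the same holds on $e^{-\delta t}L^2$.

On either space, $\cL_l\phi=f$ is equivalent to $\phi=G_l*f+G_l*(V\phi)$. So $\cL_l$ is inverted, with a bound independent of $l$, by a Neumann series, and the series is the same for both signs of $\nu$. Summing over $l$ and applying interior estimates proves the first claim.

Surjectivity in the second claim follows because $\cosh(\delta t)L^2=e^{\delta t}L^2+e^{-\delta t}L^2$. If $\phi$ is a kernel element of degree $l\ge2$, use a cutoff to write $\phi=\phi_++\phi_-$ with $\phi_\pm\in e^{\pm\delta t}H^4$. Then $\cL_l\phi_+=\cL_l(-\phi_-)$ has compact support, so $\phi_+$ and $-\phi_-$ are given by the same series, and $\phi=0$. The degrees $0$ and $1$ contribute $2+2n$ dimensions.
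\end{proof}

\subsection{The derivative of $F$}

\begin{lemma}\label{lem:DF}
For any adapted family, suppose that $F(\xi,w)=0$, and let $g=e^{2w}\gamma_\xi$. There is a linear map $(\dot\xi,\dot w)\mapsto\rho$, sending $(0,\dot w)$ to $\dot w$, such that
\[
DF(\xi,w)(\dot\xi,\dot w)=L_g\rho .
\]
On each end, in the coordinate $\tau=\lambda_bt$,
\begin{equation}\label{eq:rho}
\rho=\frac{J}{av_b}+\dot w-\Big(Z+\frac{\dot\lambda_b}{\lambda_b}\,\tau\partial_\tau\Big)w,\qquad J=\dot b\cdot\partial_bv_b-J_Z ,
\end{equation}
where $Z$ is the conformal Killing field $\mu^{-1}\dot\mu$ and $J_Z$ is formed with $v_b$. In particular, $\rho$ and its first four derivatives are $O(e^\tau)$.
\end{lemma}

\begin{proof}
On any compact set and for small $s$, put $\Theta_s=\Psi_\xi^{-1}\circ\Psi_{\xi+s\dot\xi}$. Since the maps $\Psi$ are conformal,
\[
e^{2(w+s\dot w)}\gamma_{\xi+s\dot\xi}=\Theta_s^*(e^{2\varphi_s}g)
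\]
for functions $\varphi_s$ with $\varphi_0=0$. Define $\rho=\partial_s\varphi_s|_{s=0}$. The $Q$-curvature of the right side is $Q(e^{2\varphi_s}g)\circ\Theta_s$. As $Q(g)$ is constant, its derivative at $s=0$ is $L_g\rho$.

On an end, in the coordinate $\tau$, the velocity of $\Theta_s$ is the vector field in parentheses in \eqref{eq:rho}. Pushing $\gamma_{\xi+s\dot\xi}$ forward by $\Theta_s$ gives $(v_b+sJ+o(s))^{2/a}g_\cyl$, which accounts for the first term of \eqref{eq:rho}. The other terms are the derivative of $(w+s\dot w)\circ\Theta_s^{-1}$. Finally, $Z$ and $J$ are $O(e^\tau)$ with all derivatives, while $w$ and $\dot w$ are bounded in $C^5$.
\end{proof}

\subsection{Linear analysis on the summands}
For $i=1,2$ let
\[
\cD_i=\{\phi\in H^{n+4}_\delta(M_i):\ L_{g_i}\phi\in Y_i\}\supset X_i .
\]

\begin{lemma}\label{lem:summand}
We have $L_{g_i}(\cD_i)=Y_i$ and $\dim(\cD_i/X_i)\le(2n+2)(k_i+1)$.
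\end{lemma}

\begin{proof}
On an end write $g_i=u^{2/a}g_\cyl$, so that $u-v\to0$. Let $\tilde\cL$ be $P_\cyl-pc\,u^{p-1}$ for $t>t_0$, and $\cL$ elsewhere on the cylinder. For large $t_0$ this is a small perturbation of $\cL$ in operator norm, so Lemma \ref{lem:cyl} holds for $\tilde\cL$. By \eqref{eq:jacobi}, $L_{g_i}\phi=u^{-p}\tilde\cL(u\phi)$ for $t>t_0$. Let $\zeta=\chi(t-t_0)$.

Apply the isomorphism of Lemma \ref{lem:cyl} to $\zeta u\phi$ on each end, and interior estimates elsewhere. This gives a compact set $\Omega\subset M_i$ such that
\[
\|\phi\|_{H^4_{-\delta}}\le C\big(\|L_{g_i}\phi\|_{L^2_{-\delta}}+\|\phi\|_{L^2(\Omega)}\big)\qquad\text{for }\phi\in H^4_{-\delta}.
\]
By hypothesis (i), $L_{g_i}$ is injective on $H^4_{-\delta}$, so Rellich's theorem allows us to drop the last term. For $f\in Y_i\subset L^2_\delta$, the functional $L_{g_i}\phi\mapsto\int f\phi\,d\mathrm{vol}_{g_i}$ is therefore well defined and bounded on a subspace of $L^2_{-\delta}$. It is represented by some $\rho\in L^2_\delta$. Then $L_{g_i}\rho=f$, and $\rho\in\cD_i$ by interior estimates.

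Now let $\phi\in\cD_i$. On each end, $\tilde\cL(\zeta u\phi)$ lies in $e^{-\delta t}L^2$, so it equals $\tilde\cL\phi_0$ for a unique $\phi_0\in e^{-\delta t}H^4$. The difference $\zeta u\phi-\phi_0$ depends linearly on $\phi$ and lies in the $(2n+2)$-dimensional kernel of $\tilde\cL$ on $\cosh(\delta t)H^4$. If it vanishes for all $k_i+1$ ends, then $\phi\in H^4_{-\delta}$, and so $\phi\in X_i$ by interior estimates.
\end{proof}

Consider now the uncoupled problem, defined near $z^\circ=(0,w_1^\circ,w_2^\circ)$ by
\[
\cF:\Xi\times X_1\times X_2\to Y_1\times Y_2,\qquad \cF(\xi,w_1,w_2)=\big(F_1(\xi_1,w_1),F_2(\xi_2,w_2)\big).
\]
It does not depend on $m$, and $\cF(z^\circ)=0$.

\begin{proposition}\label{prop:onto}
The derivative $D\cF(z^\circ)$ is onto.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:DF} on $M_i$ at $(0,w_i^\circ)$, with $\dot\xi_i$ unrestricted. By \eqref{eq:rho} and \eqref{eq:asymp}, $\rho\in H^{n+4}_\delta$. Also $L_{g_i}\rho\in Y_i$, since it is a value of $DF_i$. So $\rho\in\cD_i$. On each end,
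\begin{equation}\label{eq:lead}
av\rho=J+o(1),\qquad J\in\cJ .
\end{equation}

We claim that every element of $\cD_i$ is such a $\rho$. Those in $X_i$ are, with $\dot\xi_i=0$. Suppose that $\rho\in X_i$ for some $(\dot\xi_i,\dot w)$. Then $J\to0$ on each end, so $Z$ has no translation part, and the vector field in \eqref{eq:rho} is $O(1+t)$. Since $\delta<\beta$, \eqref{eq:rho} now gives $J=O(e^{-\delta t})$, and hence $J=0$ on each end. On the other hand, as $\dot\xi_i$ varies, the fields $J$ on the $k_i+1$ ends take all values in their spaces $\cJ$ independently. So the functions $\rho$ fill a subspace of $\cD_i/X_i$ of dimension at least $(2n+2)(k_i+1)$. The claim follows from Lemma \ref{lem:summand}, which then also shows that $DF_i(0,w_i^\circ)$ is onto.

The Jacobi field $\Phi$ of \eqref{eq:Phi} lies in $\cD_1$. It is therefore the function $\rho$ of a vector in $\ker DF_1(0,w_1^\circ)$. By \eqref{eq:Phi} and \eqref{eq:lead}, $J-J_*\to0$ on the end at $q_0^1$, so $J$ and $J_*$ have the same radial part. Hence this vector has $\dot b_0^1\ne0$.

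Given $(f_1,f_2)\in Y_1\times Y_2$, solve $DF_i(\dot\xi_i,\dot w_i)=f_i$ for $i=1,2$. Adding a multiple of the kernel vector to the first solution, we arrange that $\dot b_0^1=\dot b_0^2$.
\end{proof}

\section{Nonlinear Analysis}\label{sec:nonlinear}

For $z=(\xi,w_1,w_2)$ in a fixed small ball $\mathcal B$ about $z^\circ$, define a function on $M$ by
\[
R(z)=F(\xi,\chi_1w_1+\chi_2w_2)-\chi_1F_1(\xi_1,w_1)-\chi_2F_2(\xi_2,w_2).
\]
It is supported in the part $\{1\le t_1\le mT-1\}$ of the neck. Choose a partition of unity $\eta_1+\eta_2=1$ on $M$, with derivatives bounded independently of $m$, such that $\eta_i$ is supported in $M_i\setminus\{t_i>mT/2+1\}$. Then $\chi_i\eta_i=\eta_i$, and we may regard $\eta_iR$ as a function on $M_i$. Put
\[
\cF_m=(\cF_m^1,\cF_m^2)=\cF+(\eta_1R,\eta_2R):\ \mathcal B\to Y_1\times Y_2 .
\]
By construction,
\begin{equation}\label{eq:split}
F(\xi,\chi_1w_1+\chi_2w_2)=\chi_1\cF_m^1(z)+\chi_2\cF_m^2(z).
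\end{equation}

\begin{lemma}\label{lem:small}
We have $\|\cF_m-\cF\|_{C^1(\mathcal B)}\le Ce^{-\delta mT/2}$, with $C$ independent of $m$.
\end{lemma}

\begin{proof}
Let $S$ be a slab of unit length in the neck. On $S$, each of $F$, $F_1$, $F_2$ is the map $\mathcal N(b,w)=Q(e^{2w}h_b)-Q_*$. This map is smooth from $H^{n+4}(S)$ to $H^n(S)$ and satisfies $\mathcal N(b,0)=0$. By periodicity, its derivatives in $(b,w)$ are bounded on bounded sets, uniformly in $S$. Also, restriction from $X_i$ to $H^{n+4}(S)$ has norm at most $Ce^{-\delta t_i}$, where $t_i$ is evaluated at any point of $S$.

If $t_1,t_2\ge2$ on $S$, then $\chi_1=\chi_2=1$ there, and
\begin{align*}
R&=\mathcal N(b,w_1+w_2)-\mathcal N(b,w_1)-\mathcal N(b,w_2)\\
&=\int_0^1\!\!\int_0^1D_w^2\mathcal N(b,s_1w_1+s_2w_2)(w_1,w_2)\,ds_1\,ds_2 .
\end{align*}
This is bounded by $Ce^{-\delta t_1}e^{-\delta t_2}=Ce^{-\delta mT}$, and so is its derivative in $z$.

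Otherwise we may suppose, by symmetry, that $t_1\le3$ on $S$. Then $\chi_1=1$, and
\[
R=\mathcal N(b,w_1+\chi_2w_2)-\mathcal N(b,w_1)-\chi_2\mathcal N(b,w_2)
\]
vanishes when $w_2=0$. So $R$ and its derivative in $z$ are bounded by $Ce^{-\delta t_2}\le C'e^{-\delta mT}$.

In all cases, $z\mapsto R(z)|_S\in H^n(S)$ has $C^1$ norm at most $Ce^{-\delta mT}$. The norm of $Y_i$ weights $S$ by $e^{\delta t_i}$, and $t_i\le mT/2+1$ on the support of $\eta_i$. Summing the geometric series over the slabs proves the lemma.
\end{proof}

\begin{proposition}\label{prop:solve}
For all large $m$ there is $z_m\in\mathcal B$ such that $\cF_m(z_m)=0$, $\|z_m-z^\circ\|\le Ce^{-\delta mT/2}$, and $D\cF_m(z_m)$ is onto.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:onto}, $D\cF(z^\circ)$ has a bounded right inverse $\cG$. By Lemma \ref{lem:small}, on a fixed small ball about $0$ in $Y_1\times Y_2$ and for all large $m$, the map $y\mapsto\cF_m(z^\circ+\cG y)$ has derivative within $\frac12$ of the identity. Its value at $0$ is $O(e^{-\delta mT/2})$. So $y\mapsto y-\cF_m(z^\circ+\cG y)$ is a contraction of this ball, with a fixed point $y_m=O(e^{-\delta mT/2})$. Take $z_m=z^\circ+\cG y_m$. Then $D\cF_m(z_m)\cG$ is invertible.
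\end{proof}

Write $z_m=(\xi,w_1,w_2)$, and set
\[
w=\chi_1w_1+\chi_2w_2,\qquad g=e^{2w}\gamma_\xi .
\]
By \eqref{eq:split}, $F(\xi,w)=0$. Thus $g$ is a smooth complete metric on $M$ with $Q(g)=Q_*$, conformal to a sphere with $k_1+k_2$ punctures. On $M_1\setminus\B_{r/2}(q_0^1)$, each of $\gamma_\xi-\gamma_0$, $w_1-w_1^\circ$ and $\chi_2w_2$ is $O(e^{-\delta mT/2})=O(r^\delta)$ in $C^4$. The same holds with the indices exchanged, which proves \eqref{eq:close}.

\section{Nondegeneracy}\label{sec:nondeg}

\begin{proposition}
The metric $g$ constructed in Section \ref{sec:nonlinear} is unmarked nondegenerate.
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty(M)$. Since $D\cF_m(z_m)$ is onto, $(\eta_1f,\eta_2f)$ lies in its range. Differentiating \eqref{eq:split} shows that $f=\chi_1\eta_1f+\chi_2\eta_2f$ lies in the range of $DF(\xi,w)$. By Lemma \ref{lem:DF}, $f=L_g\rho$, where $\rho$ and its first four derivatives are $O(e^\tau)$ on each end.

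On each end, the spherical distance to the puncture is comparable to $e^{-\tau}$. Let $\phi$ be a Jacobi field that is $O(e^{-\nu\tau})$ on every end, for some $\nu>1$. By interior estimates, its first three derivatives obey the same bound. Apply Green's formula on the region obtained by truncating every end at $\tau=\tau_0$. For large $\tau_0$,
\[
\int_M\phi f\,d\mathrm{vol}_g=\int_{\{\tau\le\tau_0\}}\big(\phi\,L_g\rho-\rho\,L_g\phi\big)\,d\mathrm{vol}_g=O\big(e^{(1-\nu)\tau_0}\big).
\]
Letting $\tau_0\to\infty$ gives $\int_M\phi f\,d\mathrm{vol}_g=0$. Since $f$ was arbitrary, $\phi=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
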